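\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prpstn}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A calibration for the selection of gradient Young measures in a one-dimensional three-well problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-dimensional elastic energy with three wells has infinitely many minimizing gradient Young measures. Della Porta showed that a vanishing interfacial energy singles out one of them, and computed the $\Gamma$-limit of the rescaled energies. His proof rests on a classification of the oscillations of an arbitrary competitor.

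We give a short proof in which no classification is needed. The lower bound comes from differentiating one explicit function of $u$ and $u_x$, and the upper bound from concatenating two building blocks. Three of the eight original hypotheses are not used. The same argument proves the selection result with no restriction on the distances between the wells.
\end{abstract}

\section{Introduction}

In the variational theory of martensite \cite{BJ}, microstructures are described by the gradient Young measures of minimizing sequences. The elastic energy alone often leaves many such measures to choose from, and one hopes that a small interfacial energy removes the ambiguity. A standard one-dimensional test case is
\[
\EE^\eps(u)=\int_0^1\bigl(\eps^6u_{xx}^2+W(u_x)+u^2\bigr)\dd x,\qquad u\in V:=\{u\in H^2(0,1):u(0)=u(1)=0\}.
\]
For a symmetric double-well potential, M\"uller \cite{Mu} proved that minimizers are periodic when $\eps$ is small, and Alberti and M\"uller \cite{AM} developed a two-scale description for energies of this kind. With two wells, the limiting Young measure is fixed by its support and its barycentre. The question of selection first appears with three wells, and was studied by Della Porta \cite{DP}. We keep his notation and his labels for the hypotheses. Throughout the paper we assume:
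\begin{itemize}
\item[(H1)] $W\colon\R\to[0,\infty)$ is continuous;
\item[(H2)] $c_1|s|^p-c_2\le W(s)\le c_3(|s|^p+1)$ on $\R$, for some $c_1,c_2,c_3>0$ and $p\in(1,\infty)$;
\item[(H3)] $W$ vanishes exactly on a set $\mathcal Z$;
\item[(H4)] $\mathcal Z=\{z_1,z_2,z_3\}$, with $z_1<0<z_2<z_3$.
\end{itemize}

Let $\mathcal M$ be the space of bounded Radon measures on $\R$, and let $L^\infty_{w^*}(0,1;\mathcal M)$ be the dual of $L^1(0,1;C_0(\R))$ with its weak$*$ topology. All the parametrized measures of finite energy below lie in the unit ball of this space, which is compact and metrizable, so we may work with sequences. The rescaled energy is
\[
I^\eps(u,\nu)=I^\eps(u):=\int_0^1\bigl(\eps^4u_{xx}^2+\eps^{-2}W(u_x)+\eps^{-2}u^2\bigr)\dd x
\]
if $u\in V$ and $\nu_x=\delta_{u_x(x)}$ a.e., and $I^\eps(u,\nu):=+\infty$ otherwise. We denote by $\mathcal A$ the set of those $\nu\in L^\infty_{w^*}(0,1;\mathcal M)$ such that, for a.e.\ $x$, $\nu_x$ is a probability measure on $\mathcal Z$ with barycentre $0$. In \cite{DP} this is written as $\nu\in\mathrm{GYM}^\infty(0)$, $\supp\nu_x\subset\mathcal Z$ a.e. Set
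\begin{gather*}
E_0:=2\int_{z_1}^{z_2}\sqrt{W(s)}\dd s,\qquad E_1:=2\int_{z_2}^{z_3}\sqrt{W(s)}\dd s,\qquad z_{k1}:=1-\frac{z_k}{z_1}\quad(k=2,3),\\
A_0:=\Bigl(\frac94E_0^2z_2^2z_{21}\Bigr)^{\frac13},\qquad B_0:=\Bigl(\frac94(E_0+E_1)^2z_3^2z_{31}\Bigr)^{\frac13}.
\end{gather*}
For the $\Gamma$-limit we need one more hypothesis from \cite{DP}:
\begin{itemize}
\item[(H7)] $(A_0+B_0y)^3\le f_7(y)$ for all $y\ge0$, where
\[
f_7(y):=\frac94(E_0+2E_1)^2\bigl(z_2^2z_{21}+y^3z_3^2z_{31}+3yz_2z_{31}(yz_3+z_2)\bigr).
\]
\end{itemize}

\begin{thrm}\label{thm1}
Assume {\rm(H1)--(H4)} and {\rm(H7)}. As $\eps\downarrow0$, the $\Gamma$-limit of $I^\eps$ in $L^2(0,1)\times L^\infty_{w^*}(0,1;\mathcal M)$ exists and equals
\[
I^0(u,\nu)=
\begin{cases}
A_0\int_0^1\nu_x(z_2)\dd x+B_0\int_0^1\nu_x(z_3)\dd x,&\text{if $u=0$ and $\nu\in\mathcal A$},\\
+\infty,&\text{otherwise}.
\end{cases}
\]
\end{thrm}

This is \cite[Theorem 1.1]{DP}, where three further hypotheses are made: a power-law lower bound (H5) for $W$ near its wells, and two inequalities (H6) and (H8) of the same kind as (H7). Our argument also gives the following selection result, which is proved in \cite[Theorem 1.2]{DP} under (H5) and the restriction $z_3\le3|z_1|$.

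\begin{thrm}\label{thm2}
Assume {\rm(H1)--(H4)}. Let $\eps_j\to0$, and let $u^j$ minimize $\EE^{\eps_j}$ in $V$. Then $(u^j,\delta_{u^j_x})\to(0,\nu)$ in $L^2(0,1)\times L^\infty_{w^*}(0,1;\mathcal M)$, where
\[
\nu_x=\frac{z_2}{z_2-z_1}\delta_{z_1}-\frac{z_1}{z_2-z_1}\delta_{z_2}\qquad\text{for a.e. }x\in(0,1).
\]
\end{thrm}

The only earlier proof of Theorem \ref{thm1} that we know is the one in \cite{DP}. Its main part is the lower bound. There the transition layers of a competitor are counted, and the intervals between them are sorted into five types. These intervals are matched with disjoint sets on which the slope is close to $z_1$, and a separate estimate is derived for each type. We replace all of this by the identity
\[
\int_0^1\frac{\mathrm d}{\mathrm dx}\,\Phi\Bigl(\frac u\eps,u_x\Bigr)\dd x=0
\]
for one explicit function $\Phi$. It yields $I^\eps(u)\ge\int_0^1\ell(u_x)\dd x$ for every $\eps>0$ and every $u\in V$, with a fixed continuous function $\ell$ and no error term. The right-hand side passes directly to the limit in the sense of Young measures.

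The general method is classical. Exact derivatives used in this way are called calibrations (see e.g.\ \cite{ABD}), and the estimate of Modica and Mortola \cite{MM,Mo} is the case in which $\Phi$ depends on $u_x$ only. Auxiliary functions of $(u,u_x)$ appear in the work of Leizarowitz and Mizel \cite{LM} on second-order problems on long intervals. We shall require that the values of $\Phi$ at two wells differ by at most the cost of a transition between them, a constraint familiar from optimal switching \cite{CDE,FGM}. Our contribution is the explicit $\Phi$, together with the observation that (H7) is exactly what makes it admissible. For the upper bound we use the sawtooth shapes of \cite{Mu,DP} and the regularized profile equation of Modica \cite{Mo}.

The paper is organized as follows. Sections \ref{sec:up} and \ref{sec:low} contain the upper and the lower bound. Theorem \ref{thm1} is deduced in Section \ref{sec:gamma}, and Theorem \ref{thm2} in Section \ref{sec:sel}. Section \ref{sec:rem}, which is not needed for either theorem, shows that (H7) and (H8) are both equivalent to a single inequality between the parameters.

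\medskip
We close with some notation. Let $e_2:=E_0$, $e_3:=E_0+E_1$ and, for $k=2,3$,
\[
\kappa_k:=\frac1{z_k}+\frac1{|z_1|}=\frac{z_{k1}}{z_k},\qquad r_k:=\Bigl(\frac{3e_k}{2\kappa_k}\Bigr)^{\frac13},\qquad \mu_k:=(1-z_{k1}^{-1})\delta_{z_1}+z_{k1}^{-1}\delta_{z_k}.
\]
The optimal sawtooth with slopes $z_1$ and $z_k$ will have amplitude $\eps r_k$ and distribution of slopes $\mu_k$. From the definitions,
\begin{equation}\label{const}
e_k=\tfrac23\kappa_kr_k^3,\qquad A_0=z_{21}r_2^2,\qquad B_0=z_{31}r_3^2,\qquad \kappa_2>\kappa_3,\qquad r_2<r_3.
\end{equation}
A probability measure $\mu$ on $\mathcal Z$ has barycentre $0$ if and only if $z_{21}\mu(z_2)+z_{31}\mu(z_3)=1$. Hence $\mathcal A$ consists of the measures
\[
\nu^\theta_x:=(1-\theta(x))\mu_2+\theta(x)\mu_3,\qquad\theta\colon(0,1)\to[0,1]\text{ measurable},
\]
and
\begin{equation}\label{I0}
I^0(0,\nu^\theta)=r_2^2+(r_3^2-r_2^2)\int_0^1\theta\dd x.
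\end{equation}
We write $\langle\mu,f\rangle:=\int f\dd\mu$ and $t_+:=\max\{t,0\}$. The constant $c$ and the constants implicit in $O(\cdot)$ depend only on $W$.

\section{Construction of an upper bound}\label{sec:up}

\begin{prpstn}\label{prop:up}
For every $\nu^\theta\in\mathcal A$ there are $u^\eps\in V$, defined for small $\eps$, such that $(u^\eps,\delta_{u^\eps_x})\to(0,\nu^\theta)$ and $I^\eps(u^\eps)\le I^0(0,\nu^\theta)+c\eps$.
\end{prpstn}

\begin{proof}
We construct two blocks with the same boundary data, and then alternate them in the proportion prescribed by $\theta$. By the energy of a function on an interval we mean the integral over that interval of the integrand of $I^\eps$.

\medskip
\textbf{Step 1: the blocks.} Fix $k\in\{2,3\}$. The increasing $C^1$ map
\[
s\mapsto\eps^3\int_0^s\bigl(W(\tau)+\eps^2\bigr)^{-\frac12}\dd\tau
\]
sends $[z_1,z_k]$ onto an interval $J\ni0$ of length at most $(z_k-z_1)\eps^2$. Let $w$ be its inverse, extended by $z_1$ to the left of $J$ and by $z_k$ to the right. Then $w$ is Lipschitz and $\eps^3w_x=\sqrt{W(w)+\eps^2}$ in $J$, so
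\begin{equation}\label{layer}
\int_\R\bigl(\eps^4w_x^2+\eps^{-2}W(w)\bigr)\dd x\le2\eps\int_{z_1}^{z_k}\sqrt{W(s)+\eps^2}\dd s\le\eps e_k+c\eps^2.
\end{equation}
Uniformly in $x\in\R$ we have
\[
v_k(x):=-\eps r_k+\int_0^xw(\tau)\dd\tau=-\eps r_k+\max\{z_1x,z_kx\}+O(\eps^2).
\]
For small $\eps$, the convex function $v_k$ therefore has two zeros $x^-=\eps r_k/z_1+O(\eps^2)$ and $x^+=\eps r_k/z_k+O(\eps^2)$, one on each side of $J$, and
\begin{equation}\label{bulk}
\eps^{-2}\int_{x^-}^{x^+}v_k^2\dd x=\tfrac13\eps\kappa_kr_k^3+O(\eps^2).
\end{equation}
Restrict $v_k$ to $[x^-,x^+]$, and extend it to $[x^-,2x^+-x^-]$ by odd reflection about $x^+$. We call any translate of the resulting $H^2$ function a \emph{$k$-block}. It has value $0$ and slope $z_1$ at both ends, and its length is $T_k=2\eps\kappa_kr_k+O(\eps^2)$. By \eqref{layer}, \eqref{bulk} and \eqref{const}, its energy is at most
\begin{equation}\label{block1}
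2\eps\bigl(e_k+\tfrac13\kappa_kr_k^3\bigr)+O(\eps^2)=r_k^2T_k+O(\eps^2).
\end{equation}
For $i\in\{1,k\}$, its slope equals $z_i$ on a set of measure $2\eps r_k/|z_i|+O(\eps^2)=T_k\mu_k(z_i)+O(\eps^2)$. Thus
\begin{equation}\label{block2}
\int_{x^-}^{x^-+T_k}f(v_{k,x})\dd x=T_k\langle\mu_k,f\rangle+O(\eps^2)\qquad\text{for }f\in C_0(\R),\ |f|\le1.
\end{equation}

\textbf{Step 2: concatenation.} Extend $\theta$ by zero to $[1,\infty)$. We place blocks end to end, starting from $0$, and denote by $\chi$ the indicator function of the set occupied by $3$-blocks. If $[0,y]$ has been filled and $y<1$, we add a $3$-block when
\[
F(y):=\int_0^y(\chi-\theta)\dd x\le0,
\]
and a $2$-block otherwise. After $O(\eps^{-1})$ steps the process stops at a point $L\in[1,1+c\eps]$, and defines a function $v\in H^2(0,L)$ with $v(0)=v(L)=0$.

The function $F$ is $1$-Lipschitz, non-decreasing on $3$-blocks and non-increasing on $2$-blocks. By induction, $|F|\le\max\{T_2,T_3\}\le c\eps$ on $[0,L]$. When we sum \eqref{block1} and \eqref{block2} over the blocks, we may therefore replace $\chi$ by $\theta$ at a cost $O(\eps)$. It follows from \eqref{I0} that the energy of $v$ is at most $I^0(0,\nu^\theta)+c\eps$. Since an incomplete block has length $O(\eps)$, it also follows that
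\begin{equation}\label{ym}
\int_0^yf(v_x)\dd x=\int_0^y\langle\nu^\theta_x,f\rangle\dd x+O(\eps)\qquad\text{for }y\in[0,1],\ f\in C_0(\R),\ |f|\le1.
\end{equation}

Finally, let $u^\eps(x):=L^{-1}v(Lx)$, so that $u^\eps\in V$. This rescaling multiplies the three terms of the energy by $L$, $L^{-1}$ and $L^{-3}$. The energy bound follows, and with it $u^\eps\to0$ in $L^2(0,1)$. Moreover $u^\eps_x(x)=v_x(Lx)$, so \eqref{ym} remains true for $u^\eps$. The functions $\mathbf 1_{(0,y)}(x)f(s)$ span a dense subspace of $L^1(0,1;C_0(\R))$, and hence $\delta_{u^\eps_x}\to\nu^\theta$.
\end{proof}

\section{Construction of a lower bound}\label{sec:low}

The calibration is built from the two functions
\[
\psi_k(t):=\kappa_k\int_0^t(r_k^2-\tau^2)_+\dd\tau,\qquad k=2,3.
\]
They are $C^1$, odd and non-decreasing, and by \eqref{const} we have $\psi_k(t)=e_k$ for $t\ge r_k$.

The motivation is as follows. Suppose that $u/\eps$ crosses $[t,t+\mathrm dt]$ once with slope $z_k$ and once with slope $z_1$, slopes being those of $u$. This takes a length $\eps\kappa_k\dd t$. Per unit length we want to charge $r_k^2$, while the term $\eps^{-2}u^2$ pays $t^2$. Thus $\eps\psi_k$ accumulates the deficit which the interfaces must cover. The next lemma says that a passage between $z_2$ and $z_3$, which costs $\eps E_1$, always pays for the difference between the two deficits. It is the only place in the proof where (H7) is used.

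\begin{lmm}\label{lem}
If {\rm(H7)} holds, then $|\psi_3-\psi_2|\le E_1$ on $\R$.
\end{lmm}

\begin{proof}
It suffices to consider $t\ge0$. We have $\psi_k(t)=e_kP(t/r_k)$, where $P(t):=\frac32\int_0^t(1-\tau^2)_+\dd\tau$ is non-decreasing and at most $1$. As $r_2<r_3$,
\[
\psi_3(t)-\psi_2(t)\le(e_3-e_2)P(t/r_2)\le E_1.
\]
For the other inequality, let
\[
G(a,b):=\kappa_2\int_0^a(r_2^2-t^2)\dd t+\kappa_3\int_a^b(r_3^2-t^2)\dd t,\qquad0<a\le b.
\]
Write $a=z_2d$ and $b=(z_2+yz_3)d$, with $d>0$ and $y\ge0$. By \eqref{const},
\[
G(a,b)=(A_0+B_0y)d-\frac{\kappa_2a^3+\kappa_3(b^3-a^3)}3=(A_0+B_0y)d-\frac{4f_7(y)}{27(E_0+2E_1)^2}\,d^3.
\]
The maximum of the right-hand side over $d>0$ is $(E_0+2E_1)\sqrt{(A_0+B_0y)^3/f_7(y)}$. Therefore
\begin{equation}\label{H7G}
\text{(H7)}\quad\Longleftrightarrow\quad G(a,b)\le E_0+2E_1\ \text{ whenever }0<a\le b.
\end{equation}
For $0<t\le r_2$ we have $G(t,r_3)=\psi_2(t)-\psi_3(t)+E_0+E_1$, and so $\psi_2(t)-\psi_3(t)\le E_1$. This extends to $t>r_2$, where $\psi_2$ is constant and $\psi_3$ is non-decreasing.
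\end{proof}

We now prove the lower bound. Theorem \ref{thm1} needs only the case $\sigma=1$. A smaller value of $\sigma$ will give Theorem \ref{thm2}.

\begin{prpstn}\label{prop:low}
Let $\sigma\in(0,1]$ satisfy $\sigma|\psi_3-\psi_2|\le E_1$ on $\R$. There is a continuous function $\ell\colon\R\to\R$ with $|\ell(s)|\le c(1+|s|)$ and
\begin{equation}\label{wells}
\ell(z_1)=0,\qquad\ell(z_2)=z_{21}r_2^2,\qquad\ell(z_3)\ge z_{31}\bigl((1-\sigma)r_2^2+\sigma r_3^2\bigr),
\end{equation}
such that
\begin{equation}\label{low}
I^\eps(u)\ge\int_0^1\ell(u_x)\dd x\qquad\text{for all }\eps>0,\ u\in V.
\end{equation}
\end{prpstn}

\begin{proof}
For $i=0,1$ let
\[
h_i(s):=\frac2{E_i}\int_{-\infty}^s\mathbf 1_{(z_{i+1},z_{i+2})}(\tau)\sqrt{W(\tau)}\dd\tau.
\]
Thus $h_0$ rises from $0$ to $1$ on $[z_1,z_2]$, and $h_1$ does so on $[z_2,z_3]$. Both are $C^1$, because $W$ vanishes on $\mathcal Z$. Define $\Phi\in C^1(\R^2)$ by
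\[
\Phi(t,s):=\frac1{|z_1|}\int_0^t\min\{\tau^2,r_3^2\}\dd\tau+\psi_2(t)h_0(s)+\sigma\bigl(\psi_3(t)-\psi_2(t)\bigr)h_1(s).
\]
Then $\Phi(0,s)=0$ and $|\Phi_s|\le E_0h_0'+E_1h_1'\le2\sqrt W$.

Let $u\in V$. The function $x\mapsto\eps\Phi(u/\eps,u_x)$ is absolutely continuous and vanishes at $0$ and $1$, so its derivative $u_x\Phi_t+\eps u_{xx}\Phi_s$ has integral zero. Here the derivatives of $\Phi$ are evaluated at $(u/\eps,u_x)$. Hence
\[
\int_0^1u_x\Phi_t\dd x=-\eps\int_0^1u_{xx}\Phi_s\dd x\le2\eps\int_0^1|u_{xx}|\sqrt{W(u_x)}\dd x\le\int_0^1\bigl(\eps^4u_{xx}^2+\eps^{-2}W(u_x)\bigr)\dd x.
\]
Adding $\int_0^1(u/\eps)^2\dd x$ to both sides gives
\[
I^\eps(u)\ge\int_0^1\Lambda(u/\eps,u_x)\dd x,\qquad\text{where }\Lambda(t,s):=t^2+s\,\Phi_t(t,s).
\]
For $|t|\ge r_3$ we have $\Phi_t=r_3^2/|z_1|$, so $\Lambda(t,s)\ge\Lambda(r_3,s)$. Thus \eqref{low} holds with
\[
\ell(s):=\min_{|t|\le r_3}\Lambda(t,s).
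\]
This function is continuous, and it grows at most linearly because $\Phi_t$ is bounded. Finally, for $|t|\le r_3$,
\begin{align*}
\Lambda(t,z_1)&=0,\\
\Lambda(t,z_2)&=z_{21}\bigl(t^2+(r_2^2-t^2)_+\bigr),\\
\Lambda(t,z_3)&=z_{31}\Bigl(t^2+(1-\sigma)\frac{\kappa_2}{\kappa_3}(r_2^2-t^2)_++\sigma(r_3^2-t^2)\Bigr).
\end{align*}
Since $\kappa_2>\kappa_3$, these identities imply \eqref{wells}.
\end{proof}

\section{The second $\Gamma$-limit}\label{sec:gamma}

To pass to the limit we use the fundamental theorem on Young measures \cite{Ba}, in the following form. If $(g_j)$ is bounded in $L^p(0,1)$ with $p>1$, then along a subsequence $\delta_{g_j}\to\nu$ in $L^\infty_{w^*}(0,1;\mathcal M)$, where $\nu_x$ is a probability measure for a.e.\ $x$. Along this subsequence, $f(g_j)$ converges weakly in $L^1(0,1)$ to $x\mapsto\langle\nu_x,f\rangle$, for every continuous $f$ of at most linear growth. The compactness part of the next statement is standard (cf.\ \cite[Proposition 5.1]{DP}).

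\begin{prpstn}\label{prop:cpt}
Let $\eps_j\to0$ and $u^j\in V$ satisfy $\sup_jI^{\eps_j}(u^j)<\infty$. Then, along a subsequence, $(u^j,\delta_{u^j_x})\to(0,\nu^\theta)$ for some $\nu^\theta\in\mathcal A$. If $\sigma$ is as in Proposition \ref{prop:low}, this subsequence satisfies
\begin{equation}\label{liminf}
\liminf_jI^{\eps_j}(u^j)\ge r_2^2+\sigma(r_3^2-r_2^2)\int_0^1\theta\dd x.
\end{equation}
\end{prpstn}

\begin{proof}
The energy bound gives $u^j\to0$ in $L^2(0,1)$ and $\int_0^1W(u^j_x)\dd x\to0$. By (H2), $(u^j_x)$ is bounded in $L^p(0,1)$, and so it tends weakly to $0$. Let $\nu$ be the Young measure of a subsequence. The choice $f(s)=s$ shows that $\nu_x$ has barycentre $0$ a.e., and the choice $f=\min\{W,1\}$ shows that $\supp\nu_x\subset\mathcal Z$ a.e. Hence $\nu=\nu^\theta$ for some $\theta$. The choice $f=\ell$ and \eqref{low} give
\[
\liminf_jI^{\eps_j}(u^j)\ge\int_0^1\bigl((1-\theta)\langle\mu_2,\ell\rangle+\theta\langle\mu_3,\ell\rangle\bigr)\dd x.
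\]
By \eqref{wells}, $\langle\mu_2,\ell\rangle=r_2^2$ and $\langle\mu_3,\ell\rangle\ge r_2^2+\sigma(r_3^2-r_2^2)$, which proves \eqref{liminf}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The $\Gamma$-$\limsup$ inequality is trivial where $I^0=+\infty$, and is Proposition \ref{prop:up} elsewhere. For the $\Gamma$-$\liminf$ inequality, let $\eps_j\to0$ and $(u^j,\nu^j)\to(u,\nu)$. We may assume that $\liminf_jI^{\eps_j}(u^j,\nu^j)$ is finite, and pass to a subsequence of bounded energy along which it is a limit. By Proposition \ref{prop:cpt}, $(u,\nu)=(0,\nu^\theta)$ for some $\theta$. By Lemma \ref{lem} we can take $\sigma=1$ in \eqref{liminf}, whose right-hand side is then $I^0(u,\nu)$ by \eqref{I0}.\qed

\section{Selecting minimizing sequences without (H7)}\label{sec:sel}

As in \cite[Section 6]{DP}, selection only requires a lower bound which is sharp at $\theta=0$ and strictly larger elsewhere. In \eqref{liminf} this is the case for every $\sigma>0$.

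\subsection{Proof of Theorem \ref{thm2}}

The functions $\psi_2$ and $\psi_3$ have the same sign and are bounded in modulus by $E_0+E_1$. Hence $\sigma:=E_1/(E_0+E_1)$ always satisfies the assumption of Proposition \ref{prop:low}. Since $u^j$ minimizes $I^{\eps_j}=\eps_j^{-2}\EE^{\eps_j}$, Proposition \ref{prop:up} with $\theta=0$ gives $I^{\eps_j}(u^j)\le r_2^2+c\eps_j$ for large $j$. By Proposition \ref{prop:cpt}, every subsequence of $(u^j,\delta_{u^j_x})$ has a further subsequence converging to some $(0,\nu^\theta)$, with
\[
r_2^2\ge r_2^2+\sigma(r_3^2-r_2^2)\int_0^1\theta\dd x.
\]
As $r_3>r_2$, we get $\theta=0$ a.e. Thus the whole sequence converges to $(0,\nu)$ with $\nu_x=\mu_2$ a.e., and $\mu_2$ is the measure in the statement.\qed

\section{Some remarks on the assumptions}\label{sec:rem}

In \cite[Section 7]{DP}, constructions are sketched to show that the $\Gamma$-limit can equal $I^0$ only if both (H7) and the following hypothesis hold:
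\begin{itemize}
\item[(H8)] $(A_0+B_0y)^3\le f_8(y)$ for all $y\ge0$, where
\[
f_8(y):=9(E_0+E_1)^2\Bigl(z_2^2z_{21}+y^3z_3^2z_{31}-\frac{3(y^2z_3z_{31}-z_2z_{21})^2}{4(z_{21}+yz_{31})}\Bigr).
\]
\end{itemize}
The absence of (H8) from Theorem \ref{thm1} is explained by the next proposition.

\begin{prpstn}
Each of {\rm(H7)} and {\rm(H8)} is equivalent to
\begin{equation}\label{crit}
m:=\frac23\Bigl(\frac{A_0}{z_2}-\frac{B_0}{z_3}\Bigr)_+^{\frac32}\Bigl(\frac1{z_2}-\frac1{z_3}\Bigr)^{-\frac12}\le E_1.
\end{equation}
\end{prpstn}

\begin{proof}
On $[0,r_2]$ we have
\[
\psi_2(t)-\psi_3(t)=\Bigl(\frac{A_0}{z_2}-\frac{B_0}{z_3}\Bigr)t-\Bigl(\frac1{z_2}-\frac1{z_3}\Bigr)\frac{t^3}3.
\]
This concave function has negative derivative at $r_2$, so its maximum on $[0,r_2]$ is $m$. By the proof of Lemma \ref{lem}, \eqref{crit} is therefore equivalent to $|\psi_3-\psi_2|\le E_1$ on $\R$, and follows from (H7). Conversely, \eqref{crit} gives $G(a,b)\le\psi_2(a)-\psi_3(a)+\psi_3(b)\le E_0+2E_1$, which is (H7) by \eqref{H7G}.

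For (H8) we let the lower limit of integration vary too, and set
\[
\tilde G(a_0,a,b):=\kappa_2\int_{a_0}^a(r_2^2-t^2)\dd t+\kappa_3\int_a^b(r_3^2-t^2)\dd t,\qquad a_0<a\le b.
\]
Write $(a_0,a,b)=(\omega-z_2,\omega,\omega+yz_3)d$, with $\omega\in\R$, $d>0$ and $y\ge0$. Then $\tilde G=(A_0+B_0y)d-\frac13Qd^3$, where
\[
Q=z_2^2z_{21}+y^3z_3^2z_{31}+3(y^2z_3z_{31}-z_2z_{21})\omega+3(z_{21}+yz_{31})\omega^2>0.
\]
The minimum of $Q$ over $\omega$ is $f_8(y)/(9e_3^2)$, so the maximum of $\tilde G$ over $\omega$ and $d$ is $2e_3\sqrt{(A_0+B_0y)^3/f_8(y)}$. Thus (H8) says that $\tilde G\le2e_3$ everywhere. Now
\[
\tilde G(a_0,a,b)\le e_2+e_3+\psi_2(a)-\psi_3(a),
\]
with equality if $a_0=-r_2$, $a\in[0,r_2]$ and $b=r_3$. Since $e_3-e_2=E_1$, (H8) is equivalent to \eqref{crit}.
\end{proof}

For any position of the wells, $m=0$ once $E_1/E_0$ is large enough. On the other hand, it is noted in \cite[Section 7]{DP} that (H6) fails when $z_3>3|z_1|$. Omitting (H6) therefore enlarges the class of potentials covered by Theorem \ref{thm1}.

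\subsection{Two examples}

The potential $W(s)=(s^2-1)^2(s-z_2)^2$ is examined numerically in \cite[Section 7.1]{DP} for two values of $z_2$. For $z_2=\frac13$ we find $m\approx0.066$ and $E_1\approx0.165$, so \eqref{crit} holds. For $z_2=\frac12$ we find $m\approx0.07299$ and $E_1=\frac7{96}\approx0.07292$, so it narrowly fails. This agrees with the finding in \cite{DP} that (H7) and (H8) both hold in the first case and both fail in the second. Theorem \ref{thm2} applies to both potentials.

\end{document}
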